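\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\MinQuo}{\textsc{Min-Quotient}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Analysis of Random Contraction in Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran, Chekuri, and Zhu \cite{CCZ26} showed that random contraction finds a minimum quotient in polynomial time in every strongly-quotient-bounded family of polymatroids. We give a simpler proof. Our algorithm only contracts, with no deletion or branching, and its analysis is one bound on the total sampling weight followed by one telescoping product. The same two steps prove the other theorems of \cite{CCZ26}: the approximation scheme, the fixed-parameter algorithm, and the bound for $k$-polymatroids. The success probability of the fixed-parameter algorithm improves to $2^{-q}r^{-2c}$.
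\end{abstract}

\section{Introduction}

The \textsc{Graph-Min-Cut} problem asks for a smallest set of edges whose removal disconnects a given graph. Karger \cite{Kar93} solved it by contracting random edges until two vertices remain. His analysis has two steps. The average degree bounds the chance that one contraction destroys a fixed mincut, and the resulting survival probabilities telescope.

The method has since been extended to hypergraphs and hedgegraphs \cite{KK15,GKP17,CXY21,FPZ23,FGKLS25}. There, one contraction may remove many vertices. The survival probabilities then depend on the history, and the analyses proceed by induction and case distinctions. Chandrasekaran, Chekuri, and Zhu \cite{CCZ26} recently placed these results in the common setting of polymatroids. We show that a two-step analysis like Karger's is enough in that setting. We begin with the definitions.

\mypara{Polymatroids and Quotients:}
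A \emph{polymatroid} is a monotone submodular function $f:2^{\cN}\to\mathbb{Z}_{\ge0}$ with $f(\emptyset)=0$. It is a \emph{$k$-polymatroid} if $f(e)\le k$ for all $e\in\cN$. Let $\Span(A):=\{e: f(A+e)=f(A)\}$. A set is \emph{closed} if it equals its span, and a \emph{quotient} is the complement of a closed set. In \MinQuo{} we have an evaluation oracle for $f$ and seek a \emph{minimum quotient}, meaning a smallest non-empty one. Throughout, $n:=|\cN|$, the \emph{rank} is $r:=f(\cN)\ge1$, and $q$ is the size of a minimum quotient.

\mypara{Quotient-Bounded Families:}
For $S\subseteq\cN$, the \emph{deletion} $f_{\setminus S}(A):=f(A)$ and the \emph{contraction} $f_S(A):=f(A\cup S)-f(S)$ are polymatroids on $\cN\setminus S$. A family is \emph{minor-closed} if it is closed under both operations.

\begin{definition}[\cite{CCZ26}]
Let $c\ge1$ be an integer. Let $\cF$ be a minor-closed family in which every member $f$ of positive rank satisfies
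\begin{equation}\label{eq:bounded}
r\cdot q\;\le\;\sum_{e\in\cN}h(f(e)).
\end{equation}
The family is \emph{$c$-strongly-quotient-bounded} if this holds with $h(j)=j+c$. It is \emph{$c$-quotient-bounded} if this holds with $h(j)=cj$.
\end{definition}

Inequality \eqref{eq:bounded} takes the place of the average degree bound. Graphs, hypergraphs, and hedgegraphs of bounded span give families of the first kind, and general hedgegraphs give a family of the second kind \cite{CCZ26}.

\subsection{Our Results}

We reprove the theorems of \cite{CCZ26} from the definitions, keeping their numbering. The first is the main one.
\begin{enumerate}
\item For $c$-strongly-quotient-bounded families, an $n^{O(c)}$-time algorithm lists any fixed minimum quotient with probability at least $r^{-(c+1)}$.
\item For $c$-quotient-bounded families, a polynomial-time algorithm returns a non-empty quotient of size at most $(1+\varepsilon)q$ with probability $r^{-O(c\log(1/\varepsilon))}$.
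\item For the same families, a polynomial-time algorithm returns any fixed minimum quotient with probability at least $2^{-q}r^{-2c}$. In \cite{CCZ26} the bound is $2^{-q}r^{-O(c\log c)}$, for a list of $n^{O(c)}$ quotients.
\item For $k$-polymatroids, any fixed near-minimum quotient survives contraction to small rank with the probability stated in \cite{CCZ26}.
\end{enumerate}

\mypara{What is simpler:}
The algorithm of \cite{CCZ26} for the first result has a separate branch for elements with $f(e)\ge r-c$. It searches the contraction exhaustively, recurses on the deletion, restores the element, and filters the output. Its success probability is verified by an induction on $n+r$ through these cases. We give such elements weight zero and leave them in place. Lemma~\ref{lem:weight} shows that this does no harm, and the branch disappears.

We also replace the induction. We compare the algorithm with a process that knows the minimum quotient and contracts a uniformly random element outside it. Along \emph{every} run of that process, the ratio of the two probabilities is at least a telescoping product. The first theorem follows from the three lemmas of Section~\ref{sec:prelim} and the two paragraphs of Section~\ref{sec:strong-analysis}.

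The same comparison replaces the main technical work behind the other three theorems. In \cite{CCZ26} that work consists of a two-parameter induction with a convexity estimate, a random-permutation analysis of independent sampling, and a study of the vertices of a linear program, respectively.

\subsection{Related Work}

The weights $r-f(e)-c$ come from \cite{CCZ26}, which adapts the non-uniform contraction of Chandrasekaran, Xu, and Yu \cite{CXY21}. Lemma~\ref{lem:weight} plays the role of the vertex-counting bound in the latter work. Contracting random edges outside a fixed cut is the \emph{contraction process} of Harris and Srinivasan \cite{HS18}, also used by Gupta, Harris, Lee, and Li \cite{GHLL21}, to analyze uniform contraction in graphs. Lemma~\ref{lem:guide} is the usual change of measure behind that device. Our contribution is the truncated weight bound, together with the observation that it makes the comparison telescope on each run.

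Two branching rules are also borrowed. Tossing a coin to delete a block of large elements or to contract one of them is due to Ghaffari, Karger, and Panigrahi \cite{GKP17}. Doing so for a single large element is due to Fomin, Golovach, Korhonen, Lokshtanov, and Saurabh \cite{FGKLS25}. The form of the bound in Theorem~\ref{thm:k} goes back to Kogan and Krauthgamer \cite{KK15}. For matroids, Cong, Xu, and Zhao \cite{CXZ26} derandomize contraction by packing bases.

\section{Preliminaries}\label{sec:prelim}

By submodularity, $\Span(A)$ is the smallest closed set containing $A$, and $f(\Span(A))=f(A)$. Oracle calls, arithmetic, and draws from explicit distributions count as elementary steps. In asymptotic statements we take $r,n\ge2$, since otherwise there is only one non-empty quotient.

Call $X\subseteq\cN$ a \emph{cut} of $f$ if $f(\cN\setminus X)<f(\cN)$. Supersets of cuts are cuts.

\begin{lemma}\label{lem:cuts}
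Let $f$ be a polymatroid and $S\subseteq\cN$.
\begin{enumerate}
\item Every non-empty quotient is a cut, and every cut $X$ contains the non-empty quotient $\cN\setminus\Span(\cN\setminus X)$. Hence the minimum quotients are exactly the minimum cuts.
\item The cuts of $f_S$ are the cuts of $f$ that avoid $S$.
\item If $S$ is not a cut, then $f_{\setminus S}$ has rank $r$, and $X\subseteq\cN\setminus S$ is a cut of $f_{\setminus S}$ if and only if $X\cup S$ is a cut of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
A closed set other than $\cN$ has value less than $r$, and taking spans preserves values. This gives (1). For $X$ disjoint from $S$, being a cut of $f_S$ means $f(\cN\setminus X)-f(S)<r-f(S)$, which gives (2). In (3), both conditions read $f(\cN\setminus(X\cup S))<r$.
\end{proof}

Inequality \eqref{eq:bounded} says that the numbers $r-h(f(e))$ sum to at most $r(n-q)$. The next lemma shows that this remains true when the negative ones are raised to zero.

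\begin{lemma}\label{lem:weight}
Let $\cF$ be a minor-closed family satisfying \eqref{eq:bounded}, and let $f\in\cF$. Then
\[
\sum_{e\in\cN}\max\{0,\;r-h(f(e))\}\;\le\;r(n-q).
\]
\end{lemma}
\begin{proof}
Let $D:=\{e:h(f(e))\ge r\}$. The sum equals $r(n-|D|)-\sum_{e\notin D}h(f(e))$, so we are done if $|D|\ge q$. Otherwise $D$ is not a cut. Then $f_{\setminus D}\in\cF$ has rank $r$, and its cuts have size at least $q-|D|$. Applying \eqref{eq:bounded} to it gives $\sum_{e\notin D}h(f(e))\ge r(q-|D|)$.
\end{proof}

Consider an algorithm that makes a bounded number of random choices, each among finitely many options. A \emph{guide} is a second rule for making these choices, and it may know a minimum cut. Before each choice, given the history, the guide either stops or specifies its own distribution on the options. A \emph{guided run} is a sequence of choices that the guide makes with positive probability, continued until the guide or the algorithm stops. The \emph{ratio} of a choice is its probability under the algorithm divided by its probability under the guide.

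\begin{lemma}\label{lem:guide}
Suppose that every guided run guarantees success, and that the ratios along it multiply to at least $p$. Then the algorithm succeeds with probability at least $p$.
\end{lemma}
\begin{proof}
No guided run is a proper prefix of another, so the events that the algorithm begins with these runs are disjoint. Each has at least $p$ times the probability that the guide gives to the run. The guide's probabilities sum to $1$.
\end{proof}

\section{\MinQuo{} in $c$-strongly-quotient-bounded polymatroids}

This section proves the main theorem.

\begin{theorem}\label{thm:strong}
Let $\cF$ be a $c$-strongly-quotient-bounded family. Given $f\in\cF$, Algorithm~\ref{alg:strong} lists at most $n(n+1)^c$ quotients of $f$ in time $n^{O(c)}$. Each fixed minimum quotient is listed with probability at least $r^{-(c+1)}$.
\end{theorem}

Repeating the algorithm, and computing the expected number of minimum quotients on the list, gives the following.

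\begin{corollary}
In such a family, a minimum quotient can be found with high probability in time $(rn)^{O(c)}$, and there are at most $n(n+1)^c\,r^{c+1}$ minimum quotients.
\end{corollary}

\subsection{Non-uniform Random Contraction Algorithm}

The algorithm grows a closed set $S$ of contracted elements.

\begin{algo}\label{alg:strong}
Start with $S:=\Span(\emptyset)$ and repeat:
\begin{enumerate}
\item List $\cN\setminus\Span(S\cup T)$ for every $T\subseteq\cN$ with $|T|\le c$.
\item Give each $e\notin S$ the weight $\lambda_e:=\max\{0,\;r-f(S+e)-c\}$. If all weights are zero, stop.
\item Draw $e$ with probability proportional to $\lambda_e$, and set $S:=\Span(S+e)$.
\end{enumerate}
\end{algo}

The set $S$ grows at each draw and never equals $\cN$. Hence there are at most $n$ rounds, each listing at most $(n+1)^c$ quotients. This gives the bounds on the list size and the running time.

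\subsection{Success Probability Analysis}\label{sec:strong-analysis}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix a minimum quotient $Q$ and let $F:=\cN\setminus Q$. The guide stops as soon as $F=\Span(S\cup T)$ for some $T$ with $|T|\le c$, in which case $Q$ has been listed. Until then it draws $e$ uniformly from $F\setminus S$. This keeps $S\subseteq F$, because $F$ is closed. While the guide is running, every $e\in F\setminus S$ has positive weight. Indeed, $\lambda_e=0$ would give $f(S+e)\ge r-c\ge f(F)-(c-1)$. We could then span $F$ from $S+e$ by adding at most $c-1$ elements of $F$, each of which raises $f$, so the guide would have stopped.

Take a guided run with $m$ draws, and let $r_i$ be the value of $r-f(S)$ after $i$ of them. The $i$-th element drawn has weight $r_i-c\ge1$. Just before this draw, $f_S$ has rank $r_{i-1}$ and has $Q$ as a minimum cut. By Lemma~\ref{lem:weight} applied to $f_S$, the total weight is at most $r_{i-1}\,|F\setminus S|$. So the draw has ratio at least $(r_i-c)/r_{i-1}$, and the ratios multiply to at least
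\begin{equation}\label{eq:product}
\frac{(r_1-c)(r_2-c)\cdots(r_m-c)}{r_0\,r_1\cdots r_{m-1}}.
\end{equation}
Since $S$ is closed, each draw lowers the rank by at least one, so $r_i-c\ge r_{i+c}$. Thus each denominator $r_{i+c}$ with $i\ge1$ cancels against the numerator $r_i-c$. At most $c+1$ denominators remain, and each is at most $r$. Hence \eqref{eq:product} is at least $r^{-(c+1)}$, and Lemma~\ref{lem:guide} finishes the proof.
\end{proof}

\begin{remark}
The same product gives the sharper constant found in the proof in \cite{CCZ26}. Suppose $m\ge1$ and put $t:=\min\{m,c+1\}$. The cancellation leaves $t$ distinct positive integers in the numerator and $t$ distinct positive integers, each at most $r$, in the denominator. Since $r\ge m+c+1$, the product is at least $\binom{r}{t}^{-1}\ge\binom{r}{c+1}^{-1}$.
\end{remark}

\section{\MinQuo{} in $c$-quotient-bounded polymatroids}

We turn to the approximation scheme.

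\begin{theorem}\label{thm:approx}
Let $\cF$ be a $c$-quotient-bounded family and $0<\varepsilon\le1$. There is a polynomial-time randomized algorithm that, given $f\in\cF$, returns a non-empty quotient of size at most $(1+\varepsilon)q$ with probability at least $\frac12\,r^{-1-4c\ln(4/\varepsilon)}$.
\end{theorem}

For $\varepsilon\le1/2$, repetition finds such a quotient with high probability in time $r^{O(c\log(1/\varepsilon))}n^{O(1)}$.

\subsection{Randomized Algorithm}

The algorithm has a parameter $\delta\in(0,1)$. We take $\delta=1/2$ in this section.

\begin{algo}\label{alg:weak}
$\Search(g)$, where $g$ is a polymatroid of rank $s$. If $s=0$, abort. Otherwise let $\mu:=\max_e g(e)$.
\begin{itemize}
\item \emph{Light step}, if $\mu\le s/(2c)$. Draw $e$ with probability proportional to $s-c\,g(e)$, and return $\Search(g_e)$.
\item \emph{Heavy step}, if $\mu>s/(2c)$. Let $L:=\{e:g(e)>\mu/2\}$.
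\begin{itemize}
\item With probability $\delta$, \emph{contract}: draw $e\in L$ uniformly and return $\Search(g_e)$.
\item Otherwise \emph{delete}: return $L$ if it is a cut of $g$, and $L\cup\Search(g_{\setminus L})$ if it is not.
\end{itemize}
\end{itemize}
\end{algo}

Each call shrinks the ground set, so the running time is polynomial. By Lemma~\ref{lem:cuts}, $\Search(f)$ either aborts or returns a cut of $f$. We output the non-empty quotient inside this cut given by Lemma~\ref{lem:cuts}(1).

\subsection{Success Probability Analysis}

We regard each step as a single random choice. The following lemma serves both this section and the next.

\begin{lemma}\label{lem:contractions}
Let $a\ge2c$. Consider a guide for $\Search(f)$ that contracts only elements outside a minimum cut of $g$, and chooses uniformly among those elements in light steps. Suppose that each contraction it makes in a heavy step has ratio at least $\exp(-a\,g(e)/s)$. Then no guided run aborts, and along each one the ratios of all contractions multiply to at least $r^{-a}$.
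\end{lemma}
\begin{proof}
A cut survives each contraction, and a deletion followed by a recursive call preserves the rank. So the rank stays positive. In a light step, the total weight is positive, and by Lemma~\ref{lem:weight} it is at most $s$ times the number of elements outside the minimum cut. Since $1-y\ge\exp(-2y)$ on $[0,1/2]$, the ratio is at least $1-c\,g(e)/s\ge\exp(-a\,g(e)/s)$. Hence every contraction, say from rank $s$ to rank $s'=s-g(e)$, has ratio at least $\exp(-a\,g(e)/s)\ge(s'/s)^a$. These bounds telescope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $a:=4c\ln(4/\varepsilon)$. In each call the guide fixes a minimum cut $Q$ of $g$. In light steps it acts as in Lemma~\ref{lem:contractions}. In a heavy step it deletes if $|L|\le(1+\varepsilon)|L\cap Q|$, and otherwise contracts a uniformly random $e\in L\setminus Q$. In the latter case $g(e)>s/(4c)$, and the ratio is
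\[
\frac{|L\setminus Q|}{2|L|}\;\ge\;\frac{\varepsilon}{2(1+\varepsilon)}\;\ge\;\frac{\varepsilon}{4}\;\ge\;\exp(-a\,g(e)/s).
\]
So the contractions contribute a factor of at least $r^{-a}$. The integer $\mu\in[1,r]$ never increases, by submodularity, and each deletion at least halves it. There are therefore at most $1+\log_2 r$ deletions. Each has ratio $1/2$, so together they contribute at least $1/(2r)$.

It remains to bound the output of a guided run. Contractions leave the minimum cut size unchanged. A deletion followed by a recursive call lowers it by at least $|L\cap Q|$, because $Q\setminus L$ is a cut of $g_{\setminus L}$. At the final deletion, $|L\cap Q|$ is at most the current minimum cut size. Hence the numbers $|L\cap Q|$ sum to at most $q$, and the deleted blocks have total size at most $(1+\varepsilon)q$. Now apply Lemma~\ref{lem:guide}.
\end{proof}

\section{FPT of \MinQuo{} in $c$-quotient-bounded polymatroids}

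One change makes Algorithm~\ref{alg:weak} exact. In a heavy step, let $L$ consist of a \emph{single} element $e$ with $g(e)=\mu$. The proof of Lemma~\ref{lem:contractions} does not depend on how $L$ is chosen.

\begin{theorem}\label{thm:fpt}
Let $\cF$ be a $c$-quotient-bounded family, let $\delta\in(0,1)$, and put $a:=2c\max\{1,\ln(1/\delta)\}$. Given $f\in\cF$, the modified algorithm runs in polynomial time and returns each fixed minimum quotient with probability at least $(1-\delta)^q\,r^{-a}$. For $\delta=1/2$ this is $2^{-q}r^{-2c}$.
\end{theorem}

Taking $\delta=1/2$ or $\delta=1/(q+2)$ gives the fixed-parameter and quasi-polynomial bounds of \cite{CCZ26}, without their factors of $n^{O(c)}$.

\begin{corollary}
In such a family there are at most $B(q):=\min\{2^qr^{2c},\;3r^{2c\ln(q+2)}\}$ minimum quotients. With high probability, one of them can be found in time $B(q)\,n^{O(1)}$.
\end{corollary}

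The second claim does not require knowing $q$. For $q'=1,2,\dots$, perform $O(B(q')\log n)$ runs with the corresponding $\delta$, and halt on seeing a non-empty quotient of size at most $q'$.

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Fix a minimum quotient $Q$, and let $Q'$ be the part of $Q$ not yet deleted. In a light step the guide contracts a uniformly random element outside $Q'$. In a heavy step it deletes $e$ if $e\in Q'$, and contracts $e$ otherwise. By Lemma~\ref{lem:cuts}, $Q'$ is always a minimum cut of $g$. The run ends when the deleted element is itself a cut, which forces $Q'=\{e\}$. Thus the output is $Q$.

There are $q$ deletions, each of ratio $1-\delta$. A contraction in a heavy step has ratio $\delta\ge\exp(-a/(2c))\ge\exp(-a\,g(e)/s)$. Lemmas~\ref{lem:contractions} and~\ref{lem:guide} give the bound.
\end{proof}

\section{\MinQuo{} in quotient-bounded $k$-polymatroids}

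We treat both kinds of families at once. For $\alpha\ge1$, let $a:=\alpha h(1)$ and $b:=\alpha h(k)$. We assume that $a$ and $b$ are integers. This holds when $\alpha$ is an integer, which is the setting of the proofs in \cite{CCZ26}.

\begin{theorem}\label{thm:k}
Let $\cF$ be a $c$-strongly-quotient-bounded or $c$-quotient-bounded family of $k$-polymatroids. There is a polynomial-time randomized algorithm that, given $f\in\cF$ with $r>b$, returns a set $S$ such that $f_S$ has rank at most $b$. Each fixed quotient $Q$ with $|Q|\le\alpha q$ is contained in $\cN\setminus S$ with probability at least
\[
\frac{a+1}{b+1}\binom{r-b+a}{a}^{-1}.
\]
\end{theorem}

The case $(a,b)=((c+1)\alpha,(c+k)\alpha)$ is Theorem~4 of \cite{CCZ26}, and the case $(a,b)=(c\alpha,c\alpha k)$ is their Theorem~5. If $r\le b$, one simply takes $S=\emptyset$.

\begin{algo}
Start with $S:=\Span(\emptyset)$. While $s:=r-f(S)$ exceeds $b$, draw $e\notin S$ with probability proportional to $s-\alpha h(f_S(e))$, and set $S:=\Span(S+e)$. Return $S$.
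\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
For $1\le j\le k$ we have $\alpha h(j)\le\min\{aj,b\}$, so all weights are positive. Let $F:=\cN\setminus Q$. The guide draws uniformly from $F\setminus S$, which keeps $S\subseteq F$. Cuts of $f_S$ have size at least $q$. By \eqref{eq:bounded}, the total weight is therefore at most $s(|\cN\setminus S|-\alpha q)\le s\,|F\setminus S|$. In particular $F\setminus S$ is non-empty, and a draw with $f_S(e)=j$ has ratio at least $1-w/s$, where $w:=\alpha h(j)$.

The last draw has ratio at least $1-b/(b+1)=1/(b+1)$. Any earlier draw takes $x:=s-b$ to $x-j\ge1$. Since $s\ge x+w$ and $w\le aj$, its ratio is at least
\[
\frac{x}{x+w}\;\ge\;\frac{1}{1+aj/x}\;\ge\;\Bigl(1+\frac ax\Bigr)^{-j}\;\ge\;\prod_{i=x-j+1}^{x}\frac{i}{i+a}.
\]
The index ranges of these draws are disjoint subsets of $\{2,\dots,r-b\}$. So the ratios multiply to at least
\[
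\frac1{b+1}\prod_{i=2}^{r-b}\frac{i}{i+a}\;=\;\frac{a+1}{b+1}\binom{r-b+a}{a}^{-1},
\]
and Lemma~\ref{lem:guide} applies.
\end{proof}

\section{Conclusion}

Each of the four theorems follows from a bound on the total sampling weight and a product along a guided run. For strongly-quotient-bounded families, deletion is needed only in the proof of the weight bound, and never in the algorithm. Our arguments do not settle the question in \cite{CCZ26} of whether these families admit a deterministic polynomial-time algorithm.

\end{document}
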